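\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\coker}{coker}

\title[The Categorical Commutator Via Formal Functions]{The Categorical Quantum Toroidal Commutator On The Hilbert Schemes Via Formal Functions}
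\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.~Zhao's theorem, which lifts the commutator of the positive and negative generators of $U_{q_1,q_2}(\ddot{gl}_1)$ to the derived category of Hilbert schemes of points on a surface. Earlier proofs study a moduli space of quadruples of ideals, either with the minimal model program or by identifying it with two generalized blow-ups. We show that only one divisor in this space has to be understood. That divisor is a projectivization in two ways, and the required vanishing then follows from the theorem on formal functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Statement of The Result}

Let $S$ be a smooth connected quasi-projective surface over $\CC$, with canonical bundle $\omega$, and let $\cM=\bigsqcup_{n\geq 0}S^{[n]}$. The quantum toroidal algebra $U_{q_1,q_2}(\ddot{gl}_1)$ acts on the $K$-theory of $\cM$, by the work of
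\begin{itemize}
\item Schiffmann--Vasserot \cite{SV} and Feigin--Tsymbaliuk \cite{FT} for the plane,
\item Negu\c{t} \cite{N1,N2} for more general surfaces.
\end{itemize}
For ideal sheaves $I,J$ on $S$, write $J\subset_x I$ if $J\subset I$ and $I/J\cong\CC_x$. The nested Hilbert scheme
\[
S^{[n,n+1]}=\{J\subset_x I\}\subset S^{[n]}\times S^{[n+1]}\times S
\]
carries the line bundle $\cL=I/J$, and the generators of the algebra act through the kernels
\begin{align*}
e_k&=\cL^k\cO_{S^{[n,n+1]}}\in D^b(S^{[n]}\times S^{[n+1]}\times S),\\
f_k&=\cL^{k-1}\cO_{S^{[n,n+1]}}[1]\in D^b(S^{[n+1]}\times S^{[n]}\times S).
\end{align*}
The compositions $e_kf_l$ and $f_le_k$ are kernels on $\cM\times\cM\times S\times S$. In both, the first copy of $S$ belongs to $e_k$ and the second to $f_l$. Let $\Delta$ be the diagonal embedding of $\cM\times S$. Our aim is a simpler proof of the main theorem of \cite{Z1}.

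\begin{theorem}[Zhao]\label{main}
Let $m$ and $r$ be integers.
\begin{enumerate}
\item There are morphisms of kernels, and hence natural transformations,
\[
\begin{cases}
f_re_{m-r}\to e_{m-r}f_r & \text{if } m>0,\\
e_{m-r}f_r\to f_re_{m-r} & \text{if } m<0,
\end{cases}
\]
and there is an isomorphism $f_re_{-r}\cong e_{-r}f_r\oplus\cO_\Delta[1]$.
\item For $m\neq0$, the cone of this morphism has a filtration with graded pieces
\[
\begin{cases}
\Delta_*h^+_{m,k},\quad 0\leq k<m, & \text{if } m>0,\\
\Delta_*h^-_{m,k},\quad m<k\leq 0, & \text{if } m<0.
\end{cases}
\]
The objects $h^\pm_{m,k}\in D^b(\cM\times S)$ are those of Definition \ref{def:h}. They are explicit complexes built from the universal ideal sheaf (Theorem \ref{thm:h}).
\item In the Grothendieck group, with the classes $h^\pm_m$ of Definition \ref{def:hm},
\begin{align*}
(1-[\omega])\sum_{k=0}^{m-1}[h^+_{m,k}]&=h^+_m \qquad (m>0),\\
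(1-[\omega])\sum_{k=m+1}^{0}[h^-_{m,k}]&=h^-_{-m}\qquad (m<0).
\end{align*}
\end{enumerate}
\end{theorem}

The filtration in (2) does not split in general; see Example \ref{ex:nonsplit}.

\begin{remark}
We have corrected some misprints of the arXiv version of \cite{Z1}. It has $e_rf_{-r}$ for $e_{-r}f_r$ in (1), and $\cL^{-m-1}$ for $\cL^{m-1}$ in the definition of $h^-_{m,0}$; in both cases its proof gives the form stated here. Our $h^+_m$ equals the sum defining $h_m^+$ in \cite[Section 2]{Z1}. In the sum defining $h^-_m$ there, the sign $(-1)^j$ should be $(-1)^{m-1}$; the discrepancy is already visible for $n=0$, $m=2$. Finally, the shifts in Theorem \ref{thm:h} differ from those in \cite[Section 3]{Z1}, where the top cohomology of a projective bundle is shifted in the opposite direction.
\end{remark}

\subsection{Outline of The Argument}

The kernels $f_re_{m-r}$ and $e_{m-r}f_r$ are push-forwards of line bundles from the two spaces of triples
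\[
\fZ_+=\{I\supset_xJ\subset_yI'\},\qquad \fZ_-=\{I\subset_yK\supset_xI'\}.
\]
Both receive a map from Negu\c{t}'s space $\fY$ of quadruples $(J,I,I',K)$. As in \cite{Z1}, we compare the two line bundles upstairs, where they differ by a multiple of
\[
T=\{J\subset_xI\subset_xK\}\subset\fY .
\]
The difficulty is to compute the direct images of the structure sheaf on $\fZ_\pm$. These schemes are singular in general, $\fZ_+$ is reducible, and the fibers over them can have large dimension.

We do this without studying $\fY$ or the singularities of $\fZ_\pm$. Replace $\fY$ by the reduced closure $Y$ of $\fY\setminus T$. For dimension reasons, $T$ is a Cartier divisor on $Y$. The maps $Y\to\fZ_\pm$ are isomorphisms away from the diagonals, and over each diagonal $T$ is a projectivization whose $\cO(1)$ is $\cO_T(-T)$. The theorem on formal functions then identifies the direct image of $\cO_Y(-T)$ with the ideal of the diagonal (Lemma \ref{lem:contraction}). The same lemma applies to $\fZ_+$ and to $\fZ_-$. Its only cohomological input is the Koszul computation that is needed anyway to describe $h^\pm_{m,k}$.

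\subsection{The Earlier Proofs}

The proof in \cite{Z1} starts from Negu\c{t}'s theorem that $\fY$ is smooth \cite{N2}. Using discrepancies and inversion of adjunction, it shows that $\fZ_+$ is semi-dlt, and that $\fZ_-$ and one component of $\fZ_+$ have canonical, hence rational, singularities.

Zhao later found a second proof \cite{Z2}. It introduces intrinsic blow-ups, computes the conormal sheaves of the two diagonals, and uses Negu\c{t}'s smoothness results to identify $\fY$ with the intrinsic blow-up of each of $\fZ_\pm$. The vanishing then comes from a Koszul complex on the blow-up of a smooth ambient variety. In \cite{Z3,Z4} this is developed into a vanishing theory for derived blow-ups. These methods also cover sheaves of higher rank and quiver varieties, which we do not treat.

The proof below needs no classification of singularities, no smoothness theorem for nested Hilbert schemes, no conormal sheaves of the diagonals, and no theory of intrinsic or derived blow-ups. The only theorem about Hilbert schemes that it quotes is Fogarty's \cite{Fog}: $S^{[n]}$ is smooth and irreducible of dimension $2n$.

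\subsection{Other Related Work}

What is new here is the route to Proposition \ref{prop:push} through Lemmas \ref{lem:contraction} and \ref{lem:Y}. The other ingredients are known, and we prove them in order to be self-contained.

The chain of morphisms in Section \ref{sec:proof} and the computation of $h^+_{m,k}$ follow \cite{Z1}. The descriptions of nested Hilbert schemes as projectivizations are due to Ellingsrud--Str{\o}mme \cite{ES} and Negu\c{t} \cite{N1,N2}, and both descriptions of $T$ are used in \cite{Z2}. Lemma \ref{lem:diag} is also Negu\c{t}'s. Lemma \ref{lem:proj} is the classical construction of the Eagon--Northcott complexes; compare \cite[Section 3]{Z1} and \cite{Jiang}. The bound in Lemma \ref{lem:codim} is part of a theorem of Bayer--Chen--Jiang \cite{BCJ}, which sharpens \cite{ES,RT}; we obtain it by the standard device of deforming a Hilbert--Burch matrix. Lemma \ref{lem:contraction} is modeled on the proof of Castelnuovo's contraction criterion \cite[Theorem V.5.7]{Har}.

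\subsection{The Plan of The Paper}
\begin{description}
\item[Section \ref{sec:nested}] nested Hilbert schemes are written as projectivizations;
\item[Section \ref{sec:h}] we compute $h^\pm_{m,k}$ and deduce part (3) of Theorem \ref{main};
\item[Section \ref{sec:contraction}] we prove the contraction lemma;
\item[Section \ref{sec:triple}] we apply it to the triple moduli spaces;
\item[Section \ref{sec:proof}] we deduce parts (1) and (2).
\end{description}

\section{Nested Hilbert Schemes and Projectivizations}\label{sec:nested}

In this section we describe three maps between nested Hilbert schemes as projectivizations. The outcome is Proposition \ref{prop:nested}.

All schemes are of finite type over $\CC$. We omit pull-backs of vector bundles from the notation, and $(-)^\vee$ is the derived dual. The last term of a complex $\{\cdots\to C\}$ is in degree $0$, and a complex of complexes stands for its total complex. We will often use the following standard fact.

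\begin{itemize}
\item[$(*)$] Let $Z$ be locally cut out by $c$ equations in a Cohen--Macaulay scheme of pure dimension $d+c$, and suppose that $\dim Z\leq d$. Then the equations form a regular sequence, and $Z$ is Cohen--Macaulay of pure dimension $d$. Hence $Z$ is reduced if it is generically reduced, and integral if it has an integral open subscheme whose complement has dimension less than $d$.
\end{itemize}

\subsection{A Projection Lemma}

Let $U=\{G\xrightarrow{u}F\}$ be a complex of vector bundles on a scheme $N$, where $G$ has rank $g$ and $F$ has rank $f\geq1$. Its rank is $d=f-g$, and $\det U=\det F\otimes(\det G)^{-1}$. The complexes $S^jU$ and $\wedge^jU$ have the terms $\wedge^iG\otimes S^{j-i}F$ and $S^iG\otimes\wedge^{j-i}F$ in degree $-i$. They are zero for $j<0$.

The scheme $P=\PP(\coker u)$ of invertible quotients of $\coker u$ is the zero scheme of $G\to\cO(1)$ in $\PP(F)$. We call $q:P\to N$ the \emph{regular projectivization} of $U$ if these $g$ equations locally form a regular sequence. In that case the adjunction formula gives the relative dualizing complex
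\begin{equation}\label{eq:dualizing}
q^!\cO_N\cong\det U\otimes\cO_P(-d)[d-1].
\end{equation}

\begin{lemma}\label{lem:proj}
If $q$ is the regular projectivization of $U$, then for every integer $j$ there is an exact triangle
\[
S^jU\to Rq_*\cO_P(j)\to(\det U)^{-1}\otimes(S^{-j-d}U)^\vee[1-d].
\]
If $j\geq0$ and $j+d>0$, then $\cO_P(j)$ has no higher direct images, and the natural map $S^j(\coker u)\to q_*\cO_P(j)$ is an isomorphism.
\end{lemma}

\begin{proof}
On $\PP(F)$, the Koszul resolution of $\cO_P(j)$ has $\wedge^iG\otimes\cO(j-i)$ in degree $-i$. We use the cohomology of projective bundles \cite[Exercise III.8.4]{Har}. The terms with $j-i>-f$ form a subcomplex. They have no higher direct images, and their direct images form $S^jU$. The remaining terms have only an $(f-1)$-st direct image. With $l=g-i$, it equals
\[
\wedge^iG\otimes(\det F)^{-1}\otimes(S^{i-j-f}F)^\vee=(\det U)^{-1}\otimes(\wedge^lG\otimes S^{-j-d-l}F)^\vee
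\]
and contributes in degree $l+d-1$. By Serre duality the differentials are the transposes of those of $S^{-j-d}U$. This gives the triangle.

If $j+d>0$, the third term vanishes. Since $S^jU$ lies in degrees $\leq0$ and $Rq_*\cO_P(j)$ in degrees $\geq0$, both reduce to the sheaf $H^0(S^jU)=S^j(\coker u)$.
\end{proof}

\subsection{The Number of Generators of an Ideal}

Let $X=S^{[n]}\times S$, and let $\cI$ be the ideal of the universal subscheme $\mathcal Z\subset X$. Being finite and flat over $S^{[n]}$, the scheme $\mathcal Z$ is Cohen--Macaulay of codimension $2$ in the smooth quasi-projective variety $X$. So there is a resolution by vector bundles
\[
0\to W\xrightarrow{s}V\to\cI\to0
\]
of ranks $w$ and $w+1$. We identify $\cI$ with the complex $\{W\to V\}$. Its determinant is trivial off $\mathcal Z$, and hence trivial.

Let $\mu(I,x)=\dim I\otimes\CC_x$. This number is $1$ exactly when $x$ is not in the support of $\cO/I$. Let $X^\mu\subset X$ be the locus where it takes the value $\mu$.

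\begin{lemma}\label{lem:codim}
The locus $X^\mu$ has codimension at least $\mu(\mu-1)$.
\end{lemma}

\begin{proof}
Let $\mu\geq2$ and $(I,x)\in X^\mu$. Near this point, $s$ is the direct sum of an isomorphism and a $\mu\times(\mu-1)$ matrix that vanishes at the point. We give $X^\mu$ the structure of the zero scheme of that matrix, so that $\cI|_{X^\mu}$ is free of rank $\mu$.

Restricting the matrix to $\{I\}\times S$ gives a matrix $A$ over $R=\cO_{S,x}$ with $A(x)=0$. By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis}, the complex
\[
0\to R^{\mu-1}\xrightarrow{A}R^\mu\to R,
\]
whose last map is given by the signed maximal minors of $A$, resolves $R/I_x$. For a constant matrix $C$, form the same complex from $A+\epsilon C$, where $\epsilon^2=0$. It is an extension of the first complex by itself, so it resolves a flat deformation of $R/I_x$. Keeping the other points of $\cO/I$ and the point $x\in S$ fixed, we obtain a tangent vector $v_C$ to $X$, which is linear in $C$.

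The restriction of $\cI$ along $v_C$ is the $\CC[\epsilon]$-module $\coker(\epsilon C)$. It is free of rank $\mu$ only if $C=0$. Thus $v_C$ is tangent to $X^\mu$ only if $C=0$, and the tangent space of $X^\mu$ has codimension at least $\mu(\mu-1)$.
\end{proof}

\subsection{Three Projectivizations}

On the component $n=0$ we have $\cI=\cO$, $e_kf_l=0$ and $f_le_k=\cO_\Delta[1]$, and Theorems \ref{main} and \ref{thm:h} are immediate. From now on we fix $n\geq1$. The ideals $I$ and $I'$ will have colength $n$, while $J$ has colength $n+1$ and $K$ has colength $n-1$.

All moduli spaces carry their functorial scheme structure. Over a base $\Sigma$, the relation $J\subset_xI$ means that $I/J$ is a line bundle on the graph of $x:\Sigma\to S$, and we view it as a line bundle on $\Sigma$. Put
\[
N_+=\{J\subset_xI\}=S^{[n,n+1]},\qquad N_-=\{I\subset_xK\}=S^{[n-1,n]}.
\]
Both map to $X$ by $(I,x)$. Define $T=S^{[n-1,n,n+1]}$ by the Cartesian square
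\[
\begin{tikzcd}
T\ar[r,"q_+"]\ar[d,"q_-"']\ar[rd,"\pi"] & N_+\ar[d,"p"]\\
N_-\ar[r] & X.
\end{tikzcd}
\]
Let $\cL_1=\cL=I/J$ on $N_+$ and $\cL_2=K/I$ on $N_-$.

Given $(I,x)$, to choose $J$ is to choose an invertible quotient $\cL_1$ of $\cI=\coker s$. To choose $K$ is to choose a line subbundle $\cL_2\subset\cO/I$ on which functions act through $x$. Dualizing over the base, this is an invertible quotient $\cL_2^{-1}$ of
\[
\omega_{\mathcal Z/S^{[n]}}=\mathcal{E}xt^2(\cO_{\mathcal Z},\omega)=\coker(s^\vee)\otimes\omega .
\]
So over $X^\mu$ the fibers of $N_+$ and $N_-$ are $\PP^{\mu-1}$ and $\PP^{\mu-2}$, and $T$ parameterizes complexes
\begin{equation}\label{eq:T}
\cL_2\omega\hookrightarrow W\xrightarrow{s}V\twoheadrightarrow\cL_1
\end{equation}
in which the first map is the inclusion of a subbundle. Let $\overline V=\ker(V\to\cL_1)$ on $N_+$, and $\overline W=W/\cL_2\omega$ on $N_-$.

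\begin{proposition}\label{prop:nested}
The schemes $N_+$, $N_-$ and $T$ are integral and Cohen--Macaulay, of dimensions $2n+2$, $2n$ and $2n+1$. The maps $p$, $q_+$ and $q_-$ are the following regular projectivizations:
\[
\begin{array}{c|c|c|c}
 & U & \text{rank} & \cO(1)\\ \hline
p & \{W\to V\} & 1 & \cL_1\\
q_+ & \{\overline V^\vee\to W^\vee\} & 0 & (\cL_2\omega)^{-1}\\
q_- & \{\overline W\to V\} & 2 & \cL_1
\end{array}
\]
\end{proposition}

\begin{proof}
By \eqref{eq:T}, each map is the projectivization of the cokernel of the complex listed. Regularity will follow from $(*)$ once the dimensions are known.

By Lemma \ref{lem:codim}, the part of $N_+$ over $X^\mu$ has dimension at most $2n+2-(\mu-1)^2$, and $p$ is an isomorphism over $X^1$. So $(*)$ gives the claims for $N_+$ and $p$. Replacing $n$ by $n-1$ gives those for $N_-$.

The part of $T$ over $X^\mu$ is empty for $\mu=1$. For $\mu\geq2$ its dimension is at most
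\[
2n+2-\mu(\mu-1)+(2\mu-3)=2n+1-(\mu-1)(\mu-2).
\]
The part over $X^2$ is a $\PP^1$-bundle over a nonempty open subset of $N_-$, so it is open in $T$ and integral. Now apply $(*)$ to $T\subset\PP_{N_+}(W^\vee)$ and to $T\subset\PP_{N_-}(V)$.
\end{proof}

The complex for $p$ has trivial determinant, and the one for $q_+$ has determinant $\cL^{-1}$. Lemma \ref{lem:proj} therefore gives:

\begin{corollary}\label{cor:push}
\leavevmode
\begin{enumerate}
\item $Rp_*\cL^j\cong p_*\cL^j\cong S^j\cI$ for $j\geq0$, and $Rp_*\cL^{-1}\cong\cO_X$.
\item $Rq_{-*}\cO_T\cong\cO_{N_-}$ and $Rq_{-*}\cL_1^{-1}=0$.
\item $R^iq_{+*}\cO_T=0$ for $i>0$, and there is an exact sequence
\[
0\to\cL\to\cO_{N_+}\to q_{+*}\cO_T\to0.
\]
\end{enumerate}
\end{corollary}

\section{The Complexes $h^\pm_{m,k}$}\label{sec:h}

In this section we express the graded pieces in terms of $\cI$ and prove part (3) of Theorem \ref{main}.

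\begin{definition}\label{def:h}
Define $h^+_{m,k}$ for $0\leq k<m$, and $h^-_{m,k}$ for $m<k\leq0$, by
\begin{gather*}
h^+_{m,0}=Rp_*\cL^m[2],\qquad h^-_{m,0}=Rp_*\cL^{m-1}[1],\\
h^\pm_{m,k}=R\pi_*(\cL_1^{m-1-k}\cL_2^k)[1]\quad\text{for }k\neq0.
\end{gather*}
\end{definition}

\begin{definition}\label{def:hm}
For $m>0$, put $c_i=(-1)^i[\wedge^i\cI][S^{m-i}\cI]\in K(X)$ and
\[
h^+_m=-\sum_{i=0}^m[\omega]^{1-i}c_i,\qquad h^-_m=-\sum_{i=0}^m[\omega]^{i}c_i^\vee .
\]
\end{definition}

Write $\wedge^\bullet(t\cI)=\sum_i(-t)^i[\wedge^i\cI]$, whose inverse is $\sum_it^i[S^i\cI]$. Then $h^+_m$ and $h^-_m$ are the coefficients of $z^{-m}$ and $z^m$ in the expansions at $z=\infty$ and $z=0$ of
\[
-[\omega]\,\frac{\wedge^\bullet(z^{-1}[\omega]^{-1}\cI)}{\wedge^\bullet(z^{-1}\cI)}.
\]
Up to the normalizing factor $-[\omega]$, these expansions are the series $h^\pm(z)$ of \cite{N1}.

\begin{theorem}\label{thm:h}
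For $0\leq k<m$ there are isomorphisms
\begin{align}
h^+_{m,k}&\cong\omega^{-k}\otimes\{\wedge^k\cI\otimes S^{m-k}\cI\to\cdots\to\cI\otimes S^{m-1}\cI\to S^m\cI\}[2-2k],\label{eq:hplus}\\
h^-_{-m,-k}&\cong(h^+_{m,k})^\vee[3],\label{eq:hminus}
\end{align}
where the arrows are the Koszul differentials. Moreover, part (3) of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
Let $\overline\cI=\{W\to\overline V\}$ on $N_+$. The dual of $S^k\{\overline V^\vee\to W^\vee\}$ is $\wedge^k\overline\cI[-k]$. For $k>0$, Lemma \ref{lem:proj} thus gives $Rq_{+*}(\cL_2\omega)^k\cong\cL\otimes\wedge^k\overline\cI[1-k]$, and so
\[
h^+_{m,k}\cong\omega^{-k}\otimes Rp_*(\wedge^k\overline\cI\otimes\cL^{m-k})[2-k].
\]
For $k=0$ this holds by definition. Contraction with $V\to\cL$ gives exact sequences $0\to\wedge^i\overline V\to\wedge^iV\to\wedge^{i-1}V\otimes\cL\to\cdots\to\cL^i\to0$. Since $W\to\cL$ is zero, they assemble into an exact sequence of complexes
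\[
0\to\wedge^k\overline\cI\to\wedge^k\cI\to\wedge^{k-1}\cI\otimes\cL\to\cdots\to\cL^k\to0.
\]
Tensor it with $\cL^{m-k}$ and push forward. By Corollary \ref{cor:push}(1), each $\cL^j$ that occurs is $p_*$-acyclic, and $S^j\cI\to p_*\cL^j$ is a resolution compatible with multiplication by $V$. This gives \eqref{eq:hplus}.

By \eqref{eq:dualizing} we have $p^!\cO_X\cong\cL^{-1}$ and $\pi^!\cO_X\cong\cL_1^{-2}[-1]$. Grothendieck duality therefore gives
\begin{align*}
(Rp_*\cL^m)^\vee&\cong Rp_*\cL^{-m-1},\\
\bigl(R\pi_*(\cL_1^{m-1-k}\cL_2^k)\bigr)^\vee&\cong R\pi_*(\cL_1^{-m-1+k}\cL_2^{-k})[-1],
\end{align*}
which is \eqref{eq:hminus}.

By \eqref{eq:hplus}, $[h^+_{m,k}]=[\omega]^{-k}(c_0+\cdots+c_k)$. Since $c_0+\cdots+c_m=0$, summing a geometric series gives
\[
(1-[\omega])\sum_{k=0}^{m-1}[h^+_{m,k}]=\sum_{i=0}^m\bigl([\omega]^{1-m}-[\omega]^{1-i}\bigr)c_i=h^+_m.
\]
Dualize this identity and multiply it by $[\omega]$. By \eqref{eq:hminus}, the result is
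\[
(1-[\omega])\sum_{k=0}^{m-1}[h^-_{-m,-k}]=h^-_m.\qedhere
\]
\end{proof}

\section{A Contraction Lemma}\label{sec:contraction}

In this section we prove the lemma that replaces the study of singularities. It assumes nothing about $Z$ beyond reducedness. In particular $N$ may be an irreducible component of $Z$, as it will be for $\fZ_+$.

\begin{lemma}\label{lem:contraction}
Let $\alpha:Y\to Z$ be a proper morphism to a reduced scheme, and let $N\subset Z$ be a closed subscheme with ideal $\fa$. Suppose that
\begin{enumerate}
\item $\alpha$ is an isomorphism over $Z\setminus N$;
\item the scheme-theoretic preimage $T=\alpha^{-1}(N)$ is an effective Cartier divisor;
\item $T\to N$ is the regular projectivization of a complex $U$ of rank $\geq0$, with $\cO(1)\cong\cO_T(-T)$.
\end{enumerate}
Then the natural map $\fa\to R\alpha_*\cO_Y(-T)$ is an isomorphism.
\end{lemma}

\begin{proof}
We may assume that $Z$ is affine. Let $C$ be the module $H^0(U)$. By Lemma \ref{lem:proj},
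\begin{equation}\label{eq:graded}
H^0(\cO_T(-jT))=S^jC,\qquad H^i(\cO_T(-jT))=0\qquad(i,j\geq1).
\end{equation}
By (2), $\fa$ generates $\cO_Y(-T)$. Hence, for each closed point $z\in N$, the image of $\fa\to C\otimes\CC_z$ is a space of linear forms with no common zero on the fiber $\PP(C\otimes\CC_z)$. Such a space contains all linear forms. By Nakayama's lemma $\fa\to C$ is surjective, and therefore so is $\fa^j\to S^jC$ for all $j\geq1$.

Put $\cF=\cO_Y(-T)$. The theorem on formal functions \cite[4.1.7]{EGA} computes the $\fa$-adic completions
\[
H^i(Y,\cF)^\wedge\cong\varprojlim_jH^i(Y,\cF/\fa^j\cF).
\]
The sheaf $\cF/\fa^j\cF$ is filtered by $\cO_T(-T),\dots,\cO_T(-jT)$. By \eqref{eq:graded}, the limit vanishes for $i>0$. For $i=0$, let $\sigma$ be an element of the limit. Since $\fa^j\to H^0(\cO_T(-jT))$ is surjective, we can choose $a_j\in\fa^j$ one after another so that $\sigma$ agrees with $a_1+\cdots+a_j$ modulo $\fa^j\cF$. Thus $\fa^\wedge\to H^0(Y,\cF)^\wedge$ is surjective.

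The modules $H^i(Y,\cF)$ for $i>0$ and $\coker(\fa\to H^0(Y,\cF))$ are finitely generated, and by (1) they are supported on $N$. So they equal their completions, which are zero. Finally, an element of $\ker(\fa\to H^0(Y,\cF))$ vanishes on $N$, and by (1) it vanishes on $Z\setminus N$. It is zero because $Z$ is reduced.
\end{proof}

\section{The Triple and Quadruple Moduli Spaces}\label{sec:triple}

In this section we apply Lemma \ref{lem:contraction} to the spaces
\begin{align*}
\fZ_+&=\{I\supset_xJ\subset_yI'\}=N_+\times_{S^{[n+1]}}N_+,\\
\fZ_-&=\{I\subset_yK\supset_xI'\}=N_-\times_{S^{[n-1]}}N_-.
\end{align*}
Recording $(I,I',x,y)$ defines proper maps $\beta_\pm:\fZ_\pm\to B=S^{[n]}\times S^{[n]}\times S\times S$. The fiber product $\fY=\fZ_+\times_B\fZ_-$ parameterizes diagrams
\[
\begin{tikzcd}[row sep=small]
 & I\ar[rd,hook,"y"] & \\
J\ar[ru,hook,"x"]\ar[rd,hook,"y"'] & & K.\\
 & I'\ar[ru,hook,"x"'] &
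\end{tikzcd}
\]
We have the line bundles $\cL_1=I/J$, $\cL_1'=I'/J$ on $\fZ_+$, and $\cL_2=K/I$, $\cL_2'=K/I'$ on $\fZ_-$. By definition, the scheme-theoretic preimages of the diagonal $\Delta(X)\subset B$ in $\fZ_+$, $\fZ_-$ and $\fY$ are $N_+$, $N_-$ and $T$. Let $\fa_\pm$ be the ideal of $N_\pm$ in $\fZ_\pm$.

Let $Y$ be the closure of $\fY\setminus T$ in $\fY$, with its reduced structure. Let $\alpha_\pm:Y\to\fZ_\pm$ and $\theta:Y\to B$ be the projections, which are proper.

\begin{proposition}\label{prop:push}
The scheme $T$ is a Cartier divisor on $Y$, and
\[
R\alpha_{\pm*}\cO_Y(-T)\cong\fa_\pm,\qquad R\alpha_{-*}\cO_Y\cong\cO_{\fZ_-}.
\]
The complex $R\alpha_{+*}\cO_Y$ is a sheaf, and there is an exact sequence
\begin{equation}\label{eq:plus}
0\to\cL\,\cO_{N_+}\to\cO_{\fZ_+}\to R\alpha_{+*}\cO_Y\to0.
\end{equation}
\end{proposition}

The proof comes at the end of the section, after three elementary lemmas.

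\subsection{The Diagonal and Its Complement}

\begin{lemma}\label{lem:diag}
The subscheme $T\subset\fY$ is the zero scheme of each of the natural maps $\cL_1\to\cL_2'$ and $\cL_1'\to\cL_2$. The projections $\fY\setminus T\to\fZ_\pm\setminus N_\pm$ are isomorphisms.
\end{lemma}

\begin{proof}
We work over an arbitrary base. An inclusion between two families of ideals of the same colength is an equality. Also, on $\fZ_\pm$ the condition $I=I'$ forces $x=y$. The map $I/J\to K/I'$ vanishes if and only if $I\subset I'$, so its zero scheme is $T$. The same holds for $I'/J\to K/I$.

Off the diagonal, $I\neq I'$ at every closed point. On $\fZ_+\setminus N_+$, the map $I/J\oplus I'/J\to\cO/J$ is therefore injective on fibers. So $K=I+I'$ is a flat family of colength $n-1$, with $K/I'\cong I/J$ and $K/I\cong I'/J$. On $\fZ_-\setminus N_-$, the map $K\to K/I\oplus K/I'$ is surjective. So its kernel $J=I\cap I'$ is a flat family of colength $n+1$, with the same two isomorphisms. In both cases no other ideal completes the diagram, by the first remark of the proof.
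\end{proof}

\subsection{The Dimension of $\fZ_\pm$}

\begin{lemma}\label{lem:Z}
The scheme $\fZ_-$ is integral and $\fZ_+$ is reduced, both of pure dimension $2n+2$. Local equations for the diagonal of $S^{[n\pm1]}$ pull back to a regular sequence defining $\fZ_\pm$ in $N_\pm\times N_\pm$.
\end{lemma}

\begin{proof}
The scheme $\fZ_\pm$ is locally cut out by $2(n\pm1)$ equations in the Cohen--Macaulay scheme $N_\pm\times N_\pm$. For both signs, we will apply $(*)$ with $d=2n+2$.

Map $\fZ_-$ to $S^{[n-1]}\times S\times S$ by $(K,x,y)$. Stratify the target by $\mu=\mu(K,x)$ and $\nu=\mu(K,y)$, and assume by symmetry that $\mu\geq\nu$. The fibers have dimension $\mu+\nu-2$. By Lemma \ref{lem:codim}, the stratum has codimension at least $\mu(\mu-1)$. If $\nu\geq2$, its codimension is at least $\mu(\mu-1)+2$, because $y$ then lies in the finite support of $\cO/K$. So the codimension exceeds the fiber dimension unless $\mu=\nu=1$, and over that open stratum the map is an isomorphism. This proves the claims for $\fZ_-$.

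By Lemma \ref{lem:diag}, $\fZ_+\setminus N_+\cong\fZ_-\setminus N_-$ is integral of dimension $2n+2$, as is $N_+$. The map $N_+\to S^{[n+1]}$ is \'etale over the locus of reduced subschemes, so $\fZ_+$ is smooth at the generic point of $N_+$. Thus $\fZ_+$ has dimension $2n+2$ and is generically reduced, and $(*)$ applies.
\end{proof}

\subsection{The Divisor $T$}

\begin{lemma}\label{lem:Y}
We have $Y\setminus T=\fY\setminus T$, and $T$ is an effective Cartier divisor on $Y$ with
\begin{equation}\label{eq:OT}
\cO_Y(T)\cong\cL_1^{-1}\cL_2'\cong\cL_1'^{-1}\cL_2,\qquad\cO_T(T)\cong\cL_1^{-1}\cL_2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:diag} and \ref{lem:Z}, $\fY\setminus T$ is integral of dimension $2n+2$. So it is an open subscheme of $Y$, and $Y$ is integral of the same dimension. The scheme $Y\cap T$ is the zero scheme of a nonzero map of line bundles $\cL_1\to\cL_2'$ on $Y$. It is nonempty, since $\alpha_-$ is proper and dominant, hence surjective. Thus $Y\cap T$ is a Cartier divisor on $Y$, of dimension $2n+1$. It is also a closed subscheme of $T$, which is integral of dimension $2n+1$. Therefore $Y\cap T=T$, and \eqref{eq:OT} follows from Lemma \ref{lem:diag}.
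\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:push}]
We apply Lemma \ref{lem:contraction} to $\alpha_\pm$ and $N_\pm\subset\fZ_\pm$. The three lemmas above give the reducedness and hypotheses (1) and (2). By Proposition \ref{prop:nested}, $q_\pm:T\to N_\pm$ is the regular projectivization of a complex of rank $0$ or $2$. In both cases $\cO_T(-T)=\cL_1\cL_2^{-1}$ differs from $\cO(1)$ by a line bundle on $N_\pm$. Tensoring the complex with that line bundle gives (3). Hence $\fa_\pm\cong R\alpha_{\pm*}\cO_Y(-T)$.

By Corollary \ref{cor:push}, $\cO_T$ has no higher direct images under $q_\pm$. So $\cO_Y$ has none under $\alpha_\pm$, and we have a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
0\ar[r] & \fa_\pm\ar[r]\ar[d,"\cong"] & \cO_{\fZ_\pm}\ar[r]\ar[d] & \cO_{N_\pm}\ar[r]\ar[d] & 0\\
0\ar[r] & \alpha_{\pm*}\cO_Y(-T)\ar[r] & \alpha_{\pm*}\cO_Y\ar[r] & q_{\pm*}\cO_T\ar[r] & 0.
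\end{tikzcd}
\]
By the same corollary, the right vertical map is an isomorphism for the sign $-$, and is surjective with kernel $\cL$ for the sign $+$. The snake lemma finishes the proof.
\end{proof}

\section{The Proof of Theorem \ref{main}}\label{sec:proof}

In this section we place both compositions in a single chain of morphisms, and read off parts (1) and (2).

\subsection{The Two Compositions}

Two kernels are composed by taking the derived restriction of their exterior product to the diagonal of the middle Hilbert scheme, and pushing it forward. By the regular sequences of Lemma \ref{lem:Z}, the derived restriction is here the ordinary one. Therefore
\[
f_re_{m-r}\cong R\beta_{+*}(\cL_1^{m-r}\cL_1'^{\,r-1})[1],\qquad e_{m-r}f_r\cong R\beta_{-*}(\cL_2'^{\,m-r}\cL_2^{r-1})[1].
\]
Let $\cP=\cL_1^{m-r}\cL_1'^{\,r-1}$, and for every integer $k$ put
\[
a_k=R\theta_*\bigl(\cP\otimes\cO_Y(kT)\bigr)[1]\in D^b(B).
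\]
By \eqref{eq:OT}, $\cL_2'^{\,m-r}\cL_2^{r-1}\cong\cP\otimes\cO_Y((m-1)T)$ on $Y$. Since $R\alpha_{-*}\cO_Y\cong\cO_{\fZ_-}$, the projection formula gives
\begin{equation}\label{eq:ef}
e_{m-r}f_r\cong a_{m-1}.
\end{equation}

\subsection{The Chain of Morphisms}

The inclusion $\cO_Y((k-1)T)\subset\cO_Y(kT)$ and \eqref{eq:OT} give exact triangles
\begin{equation}\label{eq:step}
a_{k-1}\to a_k\to\Delta_*R\pi_*(\cL_1^{m-1-k}\cL_2^k)[1].
\end{equation}
For $k=m$ the third term vanishes, because $\cL_2$ comes from $N_-$ and $Rq_{-*}\cL_1^{-1}=0$. Hence
\begin{equation}\label{eq:iso}
a_{m-1}\to a_m\ \text{ is an isomorphism.}
\end{equation}
Now apply $R\beta_{+*}(\cP\otimes-)[1]$ to $0\to\fa_+\to\cO_{\fZ_+}\to\cO_{N_+}\to0$ and to \eqref{eq:plus}. Since $\cP|_{N_+}=\cL^{m-1}$, Proposition \ref{prop:push} gives exact triangles
\begin{align}
a_{-1}\to f_re_{m-r}&\to\Delta_*Rp_*\cL^{m-1}[1],\label{eq:in}\\
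f_re_{m-r}\to a_0&\to\Delta_*Rp_*\cL^m[2].\label{eq:out}
\end{align}
By the diagram in the proof of Proposition \ref{prop:push}, the composite $a_{-1}\to f_re_{m-r}\to a_0$ is the map in \eqref{eq:step}. We thus have a chain
\[
\cdots\to a_{-2}\to a_{-1}\to f_re_{m-r}\to a_0\to a_1\to\cdots.
\]

\begin{proof}[Proof of Theorem \ref{main}]
By the octahedral axiom, the cone of a composite is filtered by the cones of its factors.

If $m>0$, use \eqref{eq:ef} and take the composite
\[
f_re_{m-r}\to a_0\to\cdots\to a_{m-1}\cong e_{m-r}f_r.
\]
By \eqref{eq:out} and \eqref{eq:step}, the successive cones are $\Delta_*h^+_{m,0},\dots,\Delta_*h^+_{m,m-1}$.

If $m<0$, use \eqref{eq:ef} and \eqref{eq:iso} and take the composite
\[
e_{m-r}f_r\cong a_m\to\cdots\to a_{-1}\to f_re_{m-r}.
\]
By \eqref{eq:step} and \eqref{eq:in}, the successive cones are $\Delta_*h^-_{m,m+1},\dots,\Delta_*h^-_{m,0}$.

If $m=0$, the composite $a_{-1}\to f_re_{-r}\to a_0$ is an isomorphism by \eqref{eq:iso}. So the triangle \eqref{eq:in} splits. By \eqref{eq:ef} and Corollary \ref{cor:push}(1),
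\[
f_re_{-r}\cong a_{-1}\oplus\Delta_*Rp_*\cL^{-1}[1]\cong e_{-r}f_r\oplus\cO_\Delta[1].
\]

The description of $h^\pm_{m,k}$ and part (3) were proved in Theorem \ref{thm:h}.
\end{proof}

\begin{example}\label{ex:nonsplit}
Let $n=1$ and $m=3$. Then $K=\cO$, the bundles $\cL_2$ and $\cL_2'$ are trivial, and $\beta_-$ embeds $\fZ_-=S\times S$ in $B$. The scheme $Y=S^{[1,2]}$ is the blow-up of the diagonal of $S\times S$. So $a_0\to a_2$ is the inclusion $\fa_-^2\subset\cO_{\fZ_-}$, shifted by $[1]$. It follows that the cohomology sheaf in degree $-1$ of the cone of $f_re_{3-r}\to e_{3-r}f_r$ has the subquotient $\cO_{\fZ_-}/\fa_-^2$. This is not annihilated by the ideal of $\Delta$. Hence the cone is not the direct sum of its graded pieces.
\end{example}

\begin{remark}
Negu\c{t}'s smoothness theorem \cite{N2} implies that $Y=\fY$, although we have not used this. So the morphisms and filtrations above are those of \cite{Z1}, whose extension classes are the subject of a separate proposition in \cite[Section 7]{Z1}.
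\end{remark}

\end{document}
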